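\documentclass[11pt, reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\dd}{\dim_{\mathrm{D}}}
\newcommand{\MDG}{\mathrm{MDG}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\title{The size of the dimension gap for self-affine sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das and Simmons discovered that the Hausdorff dimension of a Bara\'nski sponge in $\mathbb{R}^d$ can exceed the supremum of the dimensions of its invariant measures. They asked how large this gap can be, whether the relative gap stays bounded as $d\to\infty$, and whether the coordinate ordering condition affects the answer.

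We prove that the supremum of the ratio of the two dimensions lies between $(d-1)/2$ and $d/2$, and that the supremum of their difference lies between $d-\sqrt{2d}-1$ and $d-\sqrt{d}+1$. We also prove that imposing the coordinate ordering condition leaves both suprema exactly the same.
\end{abstract}

\maketitle

\section{Introduction: Hausdorff and dynamical dimension}

Let $\{f_i\}_{i\in\I}$ be a finite family of affine contractions of $\mathbb{R}^d$. Its \emph{attractor} $F$ is the image of $\Sigma=\I^{\mathbb{N}}$ under the coding map
\[
\pi(i_1i_2\ldots)\coloneqq\lim_{j\to\infty}f_{i_1}\circ\cdots\circ f_{i_j}(0).
\]
The Hausdorff dimension $\hd\nu$ of a Borel probability measure $\nu$ is the least Hausdorff dimension of a Borel set of full measure. The \emph{dynamical dimension} of $F$ is
\[
\dd F\coloneqq\sup\big\{\hd(\mu\circ\pi^{-1}):\ \mu\text{ is a shift invariant probability measure on }\Sigma\big\},
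\]
where the defining maps are regarded as part of the data. Clearly $\dd F\leq\hd F$.

Whether every expanding repeller carries an invariant measure of full dimension was for a long time a central problem in the dimension theory of dynamical systems. Das and Simmons~\cite{DS} solved it by constructing self-affine sponges in $\mathbb{R}^3$ with a \emph{dimension gap}, that is, with $\dd F<\hd F$. Their construction is perturbative and gives no good lower bound for the gap. It therefore left open whether invariant measures always see a fixed proportion of the dimension of a sponge, and the problem of finding the largest possible gap is posed in~\cite[Section~9]{DS}.

We determine the largest relative gap up to an additive error of $1/2$, and show that the largest absolute gap falls short of $d$ by a term of order exactly $\sqrt d$, see Theorem~\ref{thm:main}. In particular, invariant measures can miss almost all of the dimension. For instance, there is a piecewise affine expanding repeller in $\mathbb{R}^{50}$, conjugate to a full shift, which has Hausdorff dimension greater than $44$ and dynamical dimension less than $5.1$.

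Our approach has parallels with the work of Fraser and Kolossv\'ary~\cite{FK} on a different problem, the Assouad dimension of self-affine measures. For each ordering of the coordinates, they factorise the mass of an approximate cube into $d$ products of conditional probabilities, each running up to the stopping time of one coordinate. They then place the coordinates in disjoint windows of a word and fill every window with the digit that suits its coordinate best. We apply a similar decomposition to entropies, allowing the ordering to change at every step, and obtain an exact reduction of the problem, Theorem~\ref{thm:reduction}. Our examples use disjoint windows too. The main new difficulty is that Hausdorff dimension requires good windows at all small scales, whereas a sparse sequence of scales is enough for Assouad dimension.

\section{Main results: bounds for the maximal gap}

\subsection{Setting and earlier work}

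For each coordinate $1\leq n\leq d$, let $\{f_{n,a}\}_{a\in A_n}$ be a finite family of contracting similarities of $[0,1]$ into itself such that the intervals $f_{n,a}((0,1))$, $a\in A_n$, are pairwise disjoint. Given a non-empty set $\I\subseteq A_1\times\cdots\times A_d$, define
\[
f_i(x)\coloneqq\big(f_{1,a_1}(x_1),\ldots,f_{d,a_d}(x_d)\big)\quad\text{for }i=(a_1,\ldots,a_d)\in\I,
\]
and write $\lambda_i^{(n)}\in(0,1)$ for the contraction ratio of $f_{n,a_n}$. The attractor $F$ is called a \emph{Bara\'nski sponge}. It is \emph{strongly Bara\'nski} if for each $n$ the closed intervals $f_{n,a}([0,1])$ are pairwise disjoint. In that case $F$ is a piecewise affine expanding repeller conjugate to the full shift. The \emph{coordinate ordering condition} holds if, after relabelling the coordinates, $\lambda_i^{(1)}>\cdots>\lambda_i^{(d)}$ for all $i\in\I$.

Let $\mathcal{P}$ be the compact simplex of probability vectors on $\I$. For $\pp\in\mathcal{P}$, put $\chi_n(\pp)\coloneqq-\sum_ip(i)\log\lambda_i^{(n)}$. For $J\subseteq\{1,\ldots,d\}$, let $h_J(\pp)$ be the Shannon entropy of the marginal of $\pp$ on $\prod_{n\in J}A_n$, with $h_\emptyset=0$. The only result about sponges that we use is the Ledrappier--Young formula for $\nu_\pp=\pp^{\mathbb{N}}\circ\pi^{-1}$. It states that for every Bara\'nski sponge and every $\pp\in\mathcal{P}$,
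\begin{equation}\label{eq:LY}
\hd\nu_\pp=\int_0^\infty h_{\{n:\ b\leq1/\chi_n(\pp)\}}(\pp)\,\mathrm{d}b,
\end{equation}
see~\cite[Theorem~2.15]{DS} and also Feng and Hu~\cite{FH}.

There is no dimension gap in the plane. This was proved in increasing generality by Bedford~\cite{Be} and McMullen~\cite{Mc}, Lalley and Gatzouras~\cite{LG}, and Bara\'nski~\cite{Ba}. Kenyon and Peres~\cite{KP} proved the same for Bedford--McMullen sponges in every dimension. To measure the failure in general, Das and Simmons introduced the \emph{maximal dimension gap} and its relative version,
\[
\MDG(d)\coloneqq\sup_F\,(\hd F-\dd F),\qquad
\MDG'(d)\coloneqq\sup_F\frac{\hd F-\dd F}{\dd F}.
\]
The suprema are over Bara\'nski sponges in $\mathbb{R}^d$, with $\dd F>0$ in the second. They showed that both are positive for $d\geq3$ and that $\MDG'(d)\leq d-2$. In~\cite[Section~9]{DS} they ask for the values of these quantities, whether the coordinate ordering condition makes a difference, and how $\MDG'(d)$ behaves as $d\to\infty$, in particular whether it is bounded. We know of no later improvement on their bounds.

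Barral and Brunet~\cite{BB} established a variational principle for $\hd F$ over inhomogeneous Bernoulli measures and showed that dimension gaps persist for random sponges. They also report that the proof of the variational principle over periodic measures in~\cite[Theorem~2.11]{DS} is incomplete. Our arguments do not rely on either principle.

\subsection{The maximal gap}

\begin{thm}\label{thm:main}
For every $d\geq3$,
\[
\frac{d-3}{2}\leq\MDG'(d)\leq\frac{d-2}{2}
\]
and
\[
d-\sqrt{2d}-1\leq\MDG(d)\leq d-\sqrt d+1.
\]
Moreover, neither supremum changes if it is restricted to strongly Bara\'nski sponges satisfying the coordinate ordering condition.
\end{thm}

Thus $\MDG'(d)\sim d/2$ and $\MDG(d)\sim d$. The upper bounds come from two inequalities valid for every sponge. When $d=2$, the first of them recovers the absence of a gap in the plane.

\begin{thm}\label{thm:upper}
Let $F\subset\mathbb{R}^d$ be a Bara\'nski sponge, where $d\geq2$. Then
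\[
\hd F\leq\frac d2\,\dd F,
\]
and for every integer $1\leq m\leq d$,
\[
\hd F\leq d-\frac{d\,(m-\dd F)}{m^2}.
\]
\end{thm}

The lower bounds come from explicit examples. The general family gives no gap when $d=3$, so we treat this case separately.

\begin{thm}\label{thm:examples}
Let $d\geq2$ and $1\leq q\leq d$ be integers and let $\varepsilon>0$. There is a strongly Bara\'nski sponge $F\subset\mathbb{R}^d$ satisfying the coordinate ordering condition such that
\[
\hd F\geq d-\frac{q+1}{2}-\varepsilon\quad\text{and}\quad\dd F\leq\frac dq+\varepsilon.
\]
There is also such a sponge in $\mathbb{R}^3$ with $\hd F\geq10/7-\varepsilon$ and $\dd F\leq9/7+\varepsilon$.
\end{thm}

In particular, $\MDG(3)\geq1/7$ and $\MDG'(3)\geq1/9$. We do not find the exact value of either supremum for any fixed $d\geq3$, and the following finer problem also remains.

\begin{ques}
Do the bounded sequences $\MDG'(d)-d/2$ and $(d-\MDG(d))/\sqrt d$ converge? If so, are the limits $-3/2$ and $\sqrt2$, as our examples would suggest?
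\end{ques}

\subsection{Reduction to schedules}

All three theorems are proved by replacing sponges with a simpler object, in which each coordinate has its own entropy and orderings no longer appear.

\begin{defn}
A \emph{schedule} $\T$ in dimension $d$ consists of integers $M\geq1$ and $\Lambda\geq2$ and of numbers $\chi_n^k>0$ and $h_n^k\in[0,\chi_n^k]$, for $1\leq n\leq d$ and $k\in\mathbb{Z}$, such that
\[
\chi_n^{k+M}=\Lambda\chi_n^k\quad\text{and}\quad h_n^{k+M}=\Lambda h_n^k.
\]
\end{defn}

One should think that step $k$ contracts coordinate $n$ by $\exp(-\chi_n^k)$ and produces entropy $h_n^k$ in that coordinate. Put
\[
X_n(k)\coloneqq\sum_{\ell\leq k}\chi_n^\ell,\qquad Y_n(k)\coloneqq\sum_{\ell\leq k}h_n^\ell,
\]
and extend both functions affinely to each interval $[k-1,k]$. Then $X_n:\mathbb{R}\to(0,\infty)$ is an increasing bijection with $X_n(b+M)=\Lambda X_n(b)$. The function
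\[
\Phi_n\coloneqq Y_n\circ X_n^{-1}
\]
is non-decreasing and $1$-Lipschitz, with $\Phi_n(\Lambda t)=\Lambda\Phi_n(t)$. Its slope on $(X_n(k-1),X_n(k))$ is $h_n^k/\chi_n^k$. For a probability vector $\rho=(\rho_1,\ldots,\rho_M)$, write $\chi_n(\rho)=\sum_k\rho_k\chi_n^k$ and $h_n(\rho)=\sum_k\rho_kh_n^k$. We define
\[
\sH(\T)\coloneqq\inf_{t>0}\frac1t\sum_{n=1}^d\Phi_n(t)\quad\text{and}\quad
\sD(\T)\coloneqq\max_\rho\sum_{n=1}^d\frac{h_n(\rho)}{\chi_n(\rho)}.
\]

\begin{thm}\label{thm:reduction}
Let $\varepsilon>0$.
\begin{enumerate}
\item For every Bara\'nski sponge $F\subset\mathbb{R}^d$ there is a schedule $\T$ in dimension $d$ with $\sH(\T)\geq\hd F-\varepsilon$ and $\sD(\T)\leq\dd F$.
\item For every schedule $\T$ in dimension $d$ there is a strongly Bara\'nski sponge $F\subset\mathbb{R}^d$ satisfying the coordinate ordering condition with $\hd F\geq\sH(\T)-\varepsilon$ and $\dd F\leq\sD(\T)+\varepsilon$.
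\end{enumerate}
\end{thm}

We bound $\sH$ in terms of $\sD$ in Section~\ref{sec:average} and construct schedules with a large gap in Section~\ref{sec:examples}. Section~\ref{sec:symbolic} contains the symbolic estimates behind Theorem~\ref{thm:reduction}, and the proofs are completed in Section~\ref{sec:proofs}.

\section{Averaging over scales}\label{sec:average}

Fix a schedule $\T$ and abbreviate $\sD=\sD(\T)$. The function $\Phi_n(t)/t$ is invariant under $t\mapsto\Lambda t$. Its logarithmic average over a period is
\begin{equation}\label{eq:avg}
\gamma_n\coloneqq\frac1{\log\Lambda}\int_{X_n(0)}^{\Lambda X_n(0)}\frac{\Phi_n(t)}{t}\,\frac{\mathrm{d}t}{t}
=\frac1{\log\Lambda}\int_0^M\frac{Y_n'(b)}{X_n(b)}\,\mathrm{d}b.
\end{equation}
To obtain the second expression, integrate by parts, noting that the boundary terms cancel, and substitute $t=X_n(b)$. The average does not depend on which period is used, so
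\begin{equation}\label{eq:Havg}
\sH(\T)\leq\gamma_1+\cdots+\gamma_d.
\end{equation}

The first lemma is an averaged form of the planar theorems of~\cite{LG,Ba}. We need averages because, unlike infima, they can be added over different pairs of coordinates.

\begin{lma}\label{lem:pair}
If $n\neq n'$, then $\gamma_n+\gamma_{n'}\leq\sD$.
\end{lma}

\begin{proof}
We may take $n=1$ and $n'=2$. We claim that for each $y\in\mathbb{R}$ there is $\theta\in[0,\sD]$ such that
\begin{equation}\label{eq:theta}
h_1(\rho)+e^yh_2(\rho)\leq\theta\chi_1(\rho)+(\sD-\theta)e^y\chi_2(\rho)\quad\text{for all }\rho.
\end{equation}
The difference of the two sides is affine in each of $\theta$ and $\rho$. By the minimax theorem, it is therefore enough to find a suitable $\theta$ for each $\rho$ separately. Since $h_1(\rho)/\chi_1(\rho)+h_2(\rho)/\chi_2(\rho)\leq\sD$, we have
\[
h_1(\rho)+e^yh_2(\rho)\leq\sD\max\{\chi_1(\rho),e^y\chi_2(\rho)\}.
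\]
Hence $\theta=\sD$ or $\theta=0$ works, and the claim follows.

Let $\theta(y)$ be the least $\theta\in[0,\sD]$ satisfying~\eqref{eq:theta}. The set of admissible pairs $(y,\theta)$ is closed, so $\theta(\cdot)$ is lower semicontinuous and hence Borel. Put $y(b)\coloneqq\log(X_1(b)/X_2(b))$. For $1\leq k\leq M$ and $b\in(k-1,k)$, apply~\eqref{eq:theta} with $y=y(b)$ and with $\rho$ the point mass at $k$. After dividing by $X_1(b)$, we get
\[
\frac{Y_1'(b)}{X_1(b)}+\frac{Y_2'(b)}{X_2(b)}\leq\sD\,\frac{X_2'(b)}{X_2(b)}+\theta(y(b))\,y'(b).
\]
Now integrate over $[0,M]$. The first term on the right contributes $\sD\log\Lambda$. The function $y$ is smooth and monotone on each $[k-1,k]$, so the second contributes $\int_{y(0)}^{y(M)}\theta(y)\,\mathrm{d}y$. This is zero because $y(M)=y(0)$, and the lemma follows from~\eqref{eq:avg}.
\end{proof}

\begin{lma}\label{lem:subset}
If $J\subseteq\{1,\ldots,d\}$ has $m\geq1$ elements, then $\sum_{n\in J}(1-\gamma_n)\geq1-\sD/m$.
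\end{lma}

\begin{proof}
For every $\rho$, some $n\in J$ satisfies $h_n(\rho)\leq(\sD/m)\chi_n(\rho)$. The minimax theorem then provides a probability vector $(c_n)_{n\in J}$ such that
\[
\sum_{n\in J}c_nh_n^k\leq\frac{\sD}{m}\sum_{n\in J}c_n\chi_n^k\quad\text{for all }1\leq k\leq M.
\]
Let $W\coloneqq\sum_{n\in J}c_nX_n$. Since $X_n'\geq Y_n'$ and $1/X_n\geq c_n/W$, at all non-integer points of $[0,M]$ we have
\[
\sum_{n\in J}\frac{X_n'-Y_n'}{X_n}\geq\frac1W\sum_{n\in J}c_n(X_n'-Y_n')\geq\Big(1-\frac{\sD}{m}\Big)\frac{W'}{W}.
\]
Integrate over $[0,M]$, using~\eqref{eq:avg} and $W(M)=\Lambda W(0)$.
\end{proof}

\begin{prop}\label{prop:upper}
For every schedule $\T$ in dimension $d\geq2$ and every integer $1\leq m\leq d$,
\[
\sH(\T)\leq\frac d2\,\sD(\T)\quad\text{and}\quad\sH(\T)\leq d-\frac{d\,(m-\sD(\T))}{m^2}.
\]
\end{prop}

\begin{proof}
Averaging Lemma~\ref{lem:pair} over all pairs gives $\frac2d\sum_n\gamma_n\leq\sD$. Averaging Lemma~\ref{lem:subset} over all $J$ of size $m$ gives $\frac md\sum_n(1-\gamma_n)\geq1-\sD/m$. Both claims now follow from~\eqref{eq:Havg}.
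\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Schedules from integer patterns}

In our examples the numbers $\chi_n^k$ are essentially powers of one large integer. This turns the estimation of $\sD$ into a finite assignment problem.

A \emph{pattern} consists of integers $M,L\geq1$ and of vectors $e^k\in\mathbb{Z}^d$ and $a^k\in[0,1]^d$, for $k\in\mathbb{Z}$, such that $e^{k+M}=e^k+(L,\ldots,L)$, $a^{k+M}=a^k$, and
\begin{equation}\label{eq:distinct}
\text{for each }n,\text{ the map }k\mapsto e_n^k\text{ is injective on }\{k\in\mathbb{Z}:\ a_n^k>0\}.
\end{equation}
Let $\mathcal{S}_d$ denote the set of permutations of $\{1,\ldots,d\}$. We call a tuple $(k_1,\ldots,k_d)\in\mathbb{Z}^d$ \emph{compatible} if
\begin{equation}\label{eq:compatible}
\sum_{n=1}^de_n^{k_n}\geq\sum_{n=1}^de_{\omega(n)}^{k_n}\quad\text{for all }\omega\in\mathcal{S}_d,
\end{equation}
and we call $\sum_na_n^{k_n}$ its \emph{value}. Both notions depend only on the $k_n$ modulo $M$. The \emph{profile} of coordinate $n$ is the $L$-periodic function $g_n:\mathbb{Z}\to[0,1]$ given by $g_n(j)\coloneqq a_n^k$, where $k$ is the least index with $e_n^k\geq j$.

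\begin{lma}\label{lem:pattern}
Suppose that every compatible tuple has value at most $V$. Suppose also that $G\geq0$ and $s_1,\ldots,s_d\in\mathbb{Z}$ satisfy $\sum_ng_n(j-s_n)\geq G$ for all $j\in\mathbb{Z}$. Then for every $\varepsilon>0$ there is a schedule $\T$ with $\sD(\T)\leq V+\varepsilon$ and $\sH(\T)\geq G-\varepsilon$.
\end{lma}

\begin{proof}
Let $Q$ be an integer so large that $\kappa\coloneqq1/\log Q$ satisfies $\kappa\leq1/M$ and $\kappa^{2d}>1/Q$. Define $\T$ by $\Lambda=Q^L$, $h_n^k=a_n^k\chi_n^k$ and
\[
\chi_n^k=\begin{cases}Q^{e_n^k+s_n}&\text{if }a_n^k>0,\\ \kappa\,Q^{e_n^k+s_n}&\text{if }a_n^k=0.\end{cases}
\]

We first estimate $\sD(\T)$. Fix $\rho$. For each $n$, the numbers $w_n(k)\coloneqq\rho_k\chi_n^k/\chi_n(\rho)$, $1\leq k\leq M$, sum to one. Among the indices with $w_n(k)\geq\kappa$, choose one maximising $a_n^k$ and call it $k_n$. Then
\begin{equation}\label{eq:visible}
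\frac{h_n(\rho)}{\chi_n(\rho)}=\sum_{k=1}^Mw_n(k)a_n^k\leq a_n^{k_n}+M\kappa.
\end{equation}
For any $\omega\in\mathcal{S}_d$ we have $\prod_nw_n(k_n)\geq\kappa^d\geq\kappa^d\prod_nw_{\omega(n)}(k_n)$. Cancelling the positive factor $\prod_n\rho_{k_n}/\chi_n(\rho)$ leaves $\prod_n\chi_n^{k_n}\geq\kappa^d\prod_n\chi_{\omega(n)}^{k_n}$, and hence
\[
Q^{\sum_ne_n^{k_n}-\sum_ne_{\omega(n)}^{k_n}}\geq\kappa^{2d}>Q^{-1}.
\]
The exponent is an integer, so it is non-negative. Thus $(k_1,\ldots,k_d)$ is compatible, and~\eqref{eq:visible} gives $\sD(\T)\leq V+dM\kappa$.

To estimate $\sH(\T)$, define $\eta$ by $1+\eta=(1+M\kappa)/(1-1/Q)$. We claim that for all $n$ and all $j\in\mathbb{Z}$,
\begin{equation}\label{eq:window}
\Phi_n'\geq g_n(j-s_n)\quad\text{almost everywhere on }\big((1+\eta)Q^{j-1},Q^j\big).
\end{equation}
Let $k$ be least with $e_n^k+s_n\geq j$, so that $g_n(j-s_n)=a_n^k$. We may assume that $a_n^k>0$, and then $X_n(k)\geq Q^j$. Any given integer equals $e_n^\ell$ for at most $M$ indices $\ell$, and by~\eqref{eq:distinct} at most one of these has $a_n^\ell>0$. Therefore
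\[
X_n(k-1)\leq(1+M\kappa)\sum_{r\leq j-1}Q^r=(1+\eta)Q^{j-1}.
\]
As $\Phi_n$ has slope $a_n^k$ on $(X_n(k-1),X_n(k))$, this proves~\eqref{eq:window}.

It follows that $\sum_n\Phi_n'\geq G$ almost everywhere outside $\bigcup_{j\in\mathbb{Z}}[Q^j,(1+\eta)Q^j]$. This union meets $(0,t)$ in a set of length at most $2\eta t$, so $\sH(\T)\geq(1-2\eta)G$. Finally, $\kappa\to0$ and $\eta\to0$ as $Q\to\infty$.
\end{proof}

\subsection{Large gaps in high dimensions}

In the next pattern the coordinates take turns to contract, and each produces less entropy as its turn goes on. Compatibility becomes a bin packing constraint, and the weights $a_n^k$ play the role of the dual feasible functions of that subject, see~\cite{FS}.

\begin{prop}\label{prop:high}
For all integers $d\geq2$ and $1\leq q\leq d$, there is a pattern satisfying the hypotheses of Lemma~\ref{lem:pattern} with $V=d/q$ and $G=d-(q+1)/2$.
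\end{prop}

\begin{proof}
Take $L=d$ and $M=d(d-1)$. Identify $1,\ldots,M$ with the pairs $(n,m)$, where $1\leq n\leq d$ and $1\leq m\leq d-1$, in lexicographic order. Set
\[
e^{(n,m)}=(\underbrace{d,\ldots,d}_{n-1},\,m,\,\underbrace{0,\ldots,0}_{d-n}),\qquad
a_n^{(n,m)}=\min\Big\{1,\frac{d-m}{q}\Big\},
\]
and let the other entries of $a^{(n,m)}$ be zero. Condition~\eqref{eq:distinct} holds because $1,\ldots,d-1$ are distinct modulo $d$.

Let $(k_1,\ldots,k_d)\in\{1,\ldots,M\}^d$ be compatible and put $J\coloneqq\{n:\ a_n^{k_n}>0\}$. For $n\in J$ we have $k_n=(n,m_n)$ for some $m_n$. We claim that
\begin{equation}\label{eq:bin}
\sum_{n\in J}(d-m_n)\leq d.
\end{equation}
This is clear if $\#J\leq1$. Otherwise, let $\omega$ send $\min J$ to $\max J$, send every other element of $J$ to its predecessor in $J$, and fix the complement of $J$. For $n\in J$, the number $e_{\omega(n)}^{k_n}$ is $0$ if $n=\min J$ and is $d$ otherwise. So~\eqref{eq:compatible} reads $\sum_{n\in J}m_n\geq(\#J-1)d$, which is~\eqref{eq:bin}. The value of the tuple is therefore at most $d/q$.

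All coordinates have the same profile, namely $g_n(j)=\min\{1,(d-j)/q\}$ for $1\leq j\leq d$. Indeed, for $j<d$ the least index $k$ with $e_n^k\geq j$ is $(n,j)$. For $j=d$ it is the successor of $(n,d-1)$, and there $a_n^k=0$. With $s_n=n$, the numbers $j-s_n$ run through all residues modulo $d$. Hence, for every $j$,
\[
\sum_{n=1}^dg_n(j-s_n)=\sum_{r=0}^{d-1}\min\Big\{1,\frac rq\Big\}=d-\frac{q+1}{2}.\qedhere
\]
\end{proof}

\subsection{An explicit gap in dimension three}

When $d=3$ we gain by letting each coordinate start slightly before its turn.

\begin{prop}\label{prop:three}
For $d=3$ there is a pattern satisfying the hypotheses of Lemma~\ref{lem:pattern} with $V=9/7$ and $G=10/7$.
\end{prop}

\begin{proof}
Take $L=M=12$. Identify $1,\ldots,12$ with the pairs $(n,m)\in\{1,2,3\}\times\{4,5,8,9\}$ in lexicographic order, and set
\[
e^{(1,m)}=(m,1,0),\qquad e^{(2,m)}=(12,m,1),\qquad e^{(3,m)}=(13,12,m).
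\]
Let $7a_n^{(n,m)}$ be $7,6,3,2$ for $m=4,5,8,9$, respectively. Let $7a_{n+1}^{(n,4)}=2$, where $n+1$ is read modulo $3$, and let all remaining entries be zero. In each coordinate the exponents with positive weight are $1,4,5,8,9$ modulo $12$, each occurring once per period, so~\eqref{eq:distinct} holds. Each profile satisfies
\[
\big(7g_n(1),\ldots,7g_n(12)\big)=(2,7,7,7,\ 6,3,3,3,\ 2,0,0,0).
\]
With $s_n=4n$, the sum $7\sum_ng_n(j-s_n)$ is either $2+6+2$ or $7+3+0$. So we may take $G=10/7$.

Suppose that a compatible tuple $(k_1,k_2,k_3)\in\{1,\ldots,12\}^3$ has value greater than $9/7$. Then $a_n^{k_n}>3/7$ for some $n$. The map $(e_1,e_2,e_3)\mapsto(e_3+12,e_1,e_2)$ sends $e^k$ to $e^{k+4}$, and $a^{k+4}$ is the corresponding cyclic shift of $a^k$. This symmetry preserves compatibility and values, so we may assume that $n=1$. Thus $k_1=(1,m)$ with $m\in\{4,5\}$.

If $a_2^{k_2}>0$, then $k_2$ is $(1,4)$ or of the form $(2,m')$, and in either case $e_2^{k_2}-e_1^{k_2}\leq-3$. Similarly, $a_3^{k_3}>0$ implies $e_3^{k_3}-e_2^{k_3}\leq-3$. If both were positive, then
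\[
(e_1^{k_1}-e_3^{k_1})+(e_2^{k_2}-e_1^{k_2})+(e_3^{k_3}-e_2^{k_3})\leq5-3-3<0,
\]
contrary to~\eqref{eq:compatible}. Hence exactly one $n\in\{2,3\}$ has $a_n^{k_n}>0$, and this entry must exceed $2/7$. It follows that $k_n=(n,m')$ with $m'\in\{4,5,8\}$. For either choice of $n$, applying~\eqref{eq:compatible} to the transposition of $1$ and $n$ gives $m+m'\geq13$. This forces $m=5$ and $m'=8$. The value is then $(6+3)/7$, a contradiction.
\end{proof}

\section{Symbolic estimates with changing orderings}\label{sec:symbolic}

Fix a Bara\'nski sponge $F\subset\mathbb{R}^d$. Let $\alpha$ and $\beta$ be the smallest and the largest of the numbers $-\log\lambda_i^{(n)}$, so that $\alpha\leq\chi_n(\pp)\leq\beta$ for all $n$ and $\pp$. For an ordering $\sigma=(\sigma_1,\ldots,\sigma_d)\in\mathcal{S}_d$ and a coordinate $n=\sigma_r$, define
\[
h_n^\sigma(\pp)\coloneqq h_{\{\sigma_1,\ldots,\sigma_r\}}(\pp)-h_{\{\sigma_1,\ldots,\sigma_{r-1}\}}(\pp).
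\]
This is the conditional entropy of the $n$-th entry of a $\pp$-distributed digit, given the entries that precede it in $\sigma$. It is the entropy counterpart of the conditional probabilities in~\cite[Section~2.2]{FK}. We have
\begin{equation}\label{eq:hchi}
0\leq h_n^\sigma(\pp)\leq h_{\{n\}}(\pp)\leq\chi_n(\pp).
\end{equation}
The last step is Gibbs' inequality, which applies because the ratios of the maps $f_{n,a}$, $a\in A_n$, sum to at most one. Moreover,
\begin{equation}\label{eq:greedy}
\sum_{n\in J}h_n^\sigma(\pp)\leq h_J(\pp)\quad\text{for all }J\subseteq\{1,\ldots,d\},
\end{equation}
with equality when $J$ is an initial segment of $\sigma$. Indeed, the sum telescopes for an initial segment. In general, conditioning only on those preceding entries which lie in $J$ can only increase each term, and the new terms sum to $h_J(\pp)$ by the chain rule. This is a standard fact about polymatroids, see~\cite{Ed,Fu}.

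The next lemma shows that conditional entropies taken in different orderings can be mixed without exceeding the dynamical dimension.

\begin{lma}\label{lem:mix}
Let $\pp_1,\ldots,\pp_M\in\mathcal{P}$ and $\sigma^1,\ldots,\sigma^M\in\mathcal{S}_d$. For every probability vector $(\rho_1,\ldots,\rho_M)$,
\[
\sum_{n=1}^d\frac{\sum_k\rho_kh_n^{\sigma^k}(\pp_k)}{\sum_k\rho_k\chi_n(\pp_k)}\leq\dd F.
\]
\end{lma}

\begin{proof}
Put $\pp=\sum_k\rho_k\pp_k$ and $J(b)=\{n:\ b\leq1/\chi_n(\pp)\}$. The $n$-th denominator is $\chi_n(\pp)$, so the left-hand side equals
\[
\int_0^\infty\sum_k\rho_k\sum_{n\in J(b)}h_n^{\sigma^k}(\pp_k)\,\mathrm{d}b.
\]
By~\eqref{eq:greedy} and the concavity of entropy, the integrand is at most $\sum_k\rho_kh_{J(b)}(\pp_k)\leq h_{J(b)}(\pp)$. By~\eqref{eq:LY}, the integral is therefore at most $\hd\nu_\pp\leq\dd F$.
\end{proof}

Now let $(\pp_k)_{k\geq1}$ be a sequence in $\mathcal{P}$, which we think of as the digit frequencies in consecutive blocks of a word. For $k\geq1$ and $t>0$ define
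\[
X_n(k)\coloneqq\sum_{\ell=1}^k\chi_n(\pp_\ell),\qquad
J_k(t)\coloneqq\{n:\ X_n(k-1)\leq t\},\qquad
E(t)\coloneqq\sum_{k\geq1}h_{J_k(t)}(\pp_k),
\]
where $X_n(0)=0$. The \emph{stopping time} $L(t,n)$ is the least $k$ with $X_n(k)>t$. Thus $n\in J_k(t)$ if and only if $k\leq L(t,n)$, and $J_k(t)$ is empty for $k>t/\alpha+1$.

For each $k$, choose an ordering $\sigma^k$ which lists the coordinates so that $X_n(k-1)$ is non-decreasing. This is the ordering of the sides of the cylinder reached after $k-1$ blocks. Put
\[
Y_n(k)\coloneqq\sum_{\ell=1}^kh_n^{\sigma^\ell}(\pp_\ell),\qquad Y_n(0)\coloneqq0.
\]
As for schedules, we extend $X_n$ and $Y_n$ affinely between consecutive integers and set $\Phi_n=Y_n\circ X_n^{-1}$ on $[0,\infty)$. By~\eqref{eq:hchi}, $\Phi_n$ is non-decreasing and $1$-Lipschitz.

The following is an analogue of the factorisation in~\cite[Lemma~5.1]{FK}. There the ordering is attached to the approximate cube. Here it is attached to the block, so that one decomposition serves all scales.

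\begin{lma}\label{lem:factor}
For all $t>0$,
\[
E(t)=\sum_{n=1}^dY_n(L(t,n))\leq\sum_{n=1}^d\Phi_n(t)+d\beta.
\]
\end{lma}

\begin{proof}
For every $t$, the set $J_k(t)$ is an initial segment of $\sigma^k$. The case of equality in~\eqref{eq:greedy} gives
\[
E(t)=\sum_{k\geq1}\sum_{n\in J_k(t)}h_n^{\sigma^k}(\pp_k)=\sum_{n=1}^d\sum_{k=1}^{L(t,n)}h_n^{\sigma^k}(\pp_k)=\sum_{n=1}^dY_n(L(t,n)).
\]
Since $X_n(L(t,n))\leq t+\beta$, the $n$-th term is at most $\Phi_n(t+\beta)\leq\Phi_n(t)+\beta$.
\end{proof}

We relate $E$ to the Hausdorff dimension by a covering argument. Sorting words by their frequencies in blocks is also the basis of the coverings in~\cite{DS,BB}.

\begin{lma}\label{lem:cover}
If $s<\hd F$, then there is a sequence $(\pp_k)_{k\geq1}$ for which $E(t)\geq st$ for all $t\geq1$.
\end{lma}

\begin{proof}
We may assume that $s>0$. For fixed $t$, the quantity $E(t)$ depends on finitely many terms of the sequence, and it is an upper semicontinuous function on the compact space $\mathcal{P}^{\mathbb{N}}$. This is because a small perturbation can only remove elements from the sets $J_k(t)$, while $h_J(\pp)$ is continuous in $\pp$ and non-decreasing in $J$.

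Suppose that the lemma fails. Then the open sets $\{E(t)<st\}$, $t\geq1$, cover $\mathcal{P}^{\mathbb{N}}$. By compactness there is $T$ such that every sequence satisfies $E(t)<st$ for some $t\in[1,T]$. For these $t$, only the first $K\coloneqq\lfloor T/\alpha\rfloor+1$ terms of the sequence matter.

Let $m$ be a large integer. Cut the first $Km$ digits of each word in $\Sigma$ into $K$ blocks of length $m$, and record the digit frequencies $(\pp_1,\ldots,\pp_K)$ of these blocks. This splits $\Sigma$ into at most $(m+1)^{K\#\I}$ classes. Fix a class and choose $t\in[1,T]$ with $E(t)<st$ for its frequencies.

Say that two words of the class lie in the same \emph{approximate cube} if, for each $k\leq K$, their $k$-th blocks agree in all coordinates belonging to $J_k(t)$. The number of strings of length $m$ with a prescribed frequency vector of entropy $h$ is at most $e^{mh}$, see~\cite[Theorem~11.1.3]{CT}. Hence the class contains at most $e^{mE(t)}\leq e^{mst}$ approximate cubes. Words in the same approximate cube agree in coordinate $n$ throughout the first $L(t,n)$ blocks. The $n$-th coordinates of their images under $\pi$ thus differ by at most $e^{-mX_n(L(t,n))}\leq e^{-mt}$.

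Doing this for every class gives a cover of $F$ by sets $U$ of diameter $|U|\leq\sqrt d\,e^{-m}$. For any $s'>s$, this cover satisfies
\[
\sum_U|U|^{s'}\leq(m+1)^{K\#\I}\,d^{s'/2}\,e^{-m(s'-s)},
\]
which tends to zero as $m\to\infty$. So $\hd F\leq s$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{From sponges to schedules}

We prove Theorem~\ref{thm:reduction}(1). Put $s=\hd F-\varepsilon/2$ and take the sequence given by Lemma~\ref{lem:cover}, with $\sigma^k$, $X_n$, $Y_n$ and $\Phi_n$ as in Section~\ref{sec:symbolic}. By Lemma~\ref{lem:factor},
\begin{equation}\label{eq:good}
\sum_{n=1}^d\Phi_n(t)\geq st-d\beta\quad\text{for all }t\geq1.
\end{equation}
We obtain a schedule by repeating a piece of the sequence whose two ends look alike after rescaling.

Let $Z=(X_1,\ldots,X_d,Y_1,\ldots,Y_d)$ and $R=\beta/\alpha$, and fix $\eta>0$. The functions $b\mapsto2^{-j}Z(2^jb)$, $j\in\mathbb{N}$, vanish at $0$ and are $\beta$-Lipschitz in the maximum norm $\|\cdot\|$. Hence a subsequence of them converges uniformly on $[0,R]$. We can therefore find powers of two $u<v$, with $u\geq1/\eta$ and $\Lambda\coloneqq v/u\geq\max\{2,R\}$, such that
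\begin{equation}\label{eq:recur}
\|Z(\Lambda b)-\Lambda Z(b)\|\leq\eta v\quad\text{for all }0\leq b\leq Ru.
\end{equation}
Let $\T$ be the schedule with this $\Lambda$, with $M=v-u$, and with
\[
\chi_n^k=\chi_n(\pp_{u+k}),\qquad h_n^k=h_n^{\sigma^{u+k}}(\pp_{u+k})\qquad\text{for }1\leq k\leq M.
\]
It is a schedule by~\eqref{eq:hchi}, and $\sD(\T)\leq\dd F$ by Lemma~\ref{lem:mix}.

To estimate $\sH(\T)$, define
\[
\widetilde Z(b)\coloneqq Z(b)+\frac{Z(v)-\Lambda Z(u)}{\Lambda-1}\quad\text{for }u\leq b\leq v.
\]
Then $\widetilde Z(v)=\Lambda\widetilde Z(u)$, so $\widetilde Z=(\widetilde X_1,\ldots,\widetilde Y_d)$ extends continuously to $(0,\infty)$ by the rule $\widetilde Z(\Lambda b)=\Lambda\widetilde Z(b)$. Also, $\widetilde Z(u)=\sum_{j\geq1}\Lambda^{-j}(Z(v)-Z(u))$ is the sum of all the steps of $\T$ with index $k\leq0$. Thus $\widetilde Z$ is a reparametrisation of the curve of partial sums of $\T$, and the functions which define $\sH(\T)$ are $\widetilde\Phi_n=\widetilde Y_n\circ\widetilde X_n^{-1}$. The slopes of $\widetilde X_n$ lie in $[\alpha,\beta]$, so $\alpha b\leq\widetilde X_n(b)\leq\beta b$ for all $b>0$.

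By~\eqref{eq:recur} with $b=u$, we have $\|\widetilde Z-Z\|\leq\eta v/(\Lambda-1)\leq2\eta u$ on $[u,v]$. If $v\leq b\leq Rv$, then $b/\Lambda\in[u,Ru]\subseteq[u,v]$, and so
\[
\|\widetilde Z(b)-Z(b)\|\leq\Lambda\|\widetilde Z(b/\Lambda)-Z(b/\Lambda)\|+\|\Lambda Z(b/\Lambda)-Z(b)\|\leq3\eta v.
\]
Hence $\|\widetilde Z(b)-Z(b)\|\leq3\eta b$ for all $b\in[u,Rv]$.

Let $t\in[\beta u,\beta v]$ and $1\leq n\leq d$. The number $b=\widetilde X_n^{-1}(t)$ lies in $[t/\beta,t/\alpha]\subseteq[u,Rv]$. Since $\Phi_n$ is $1$-Lipschitz,
\[
\widetilde\Phi_n(t)=\widetilde Y_n(b)\geq\Phi_n(X_n(b))-3\eta b\geq\Phi_n(t)-6\eta b\geq\Phi_n(t)-6\eta t/\alpha.
\]
The interval $[\beta u,\beta v]$ is a full period for $t\mapsto\Lambda t$, and $\beta u\geq1$ when $\eta$ is small. Summing over $n$ and using~\eqref{eq:good}, we obtain
\[
\sH(\T)\geq s-d\eta-6d\eta/\alpha.
\]
This is at least $\hd F-\varepsilon$ for small $\eta$. \qed

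\subsection{From schedules to sponges}

We prove Theorem~\ref{thm:reduction}(2). Building the digit set as a disjoint union of large products, and varying the measure periodically in the logarithm of time, are both ideas of Das and Simmons~\cite{DS}.

Fix $n$ and multiply all the numbers $\chi_n^k$ and $h_n^k$ by the same integer power of $\Lambda$. This changes neither $\Phi_n$ nor the ratios $h_n(\rho)/\chi_n(\rho)$. Doing so in each coordinate in turn, we may assume that
\begin{equation}\label{eq:ordered}
C\leq\chi_1^k<\chi_2^k<\cdots<\chi_d^k\quad\text{for }1\leq k\leq M,
\end{equation}
where $C$ is so large that $Me^{-C}\leq1/4$ and $d\log(4M)/C\leq\varepsilon$.

For $1\leq k\leq M$, put $N_n^k\coloneqq\lceil\exp(h_n^k)/(4M)\rceil$. Then
\begin{equation}\label{eq:N}
h_n^k-\log(4M)\leq\log N_n^k\leq h_n^k,
\end{equation}
and $\sum_{k=1}^MN_n^k\exp(-\chi_n^k)\leq1/4+Me^{-C}\leq1/2$. For each $n$ we can therefore choose similarities $\{f_{n,a}\}_{a\in A_n}$ which map $[0,1]$ onto pairwise disjoint closed subintervals, where $A_n=A_n^1\sqcup\cdots\sqcup A_n^M$ and the set $A_n^k$ indexes $N_n^k$ maps of ratio $\exp(-\chi_n^k)$. Let
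\[
\I^k\coloneqq A_1^k\times\cdots\times A_d^k,\qquad\I\coloneqq\I^1\sqcup\cdots\sqcup\I^M.
\]
The resulting sponge $F$ is strongly Bara\'nski, and it satisfies the coordinate ordering condition by~\eqref{eq:ordered}.

\medskip
\noindent\emph{The dynamical dimension.}
Let $\Sigma_0$ be the set of words in which each $\I^k$ occurs with a limiting frequency. By Birkhoff's ergodic theorem, $\Sigma_0$ has full measure for every invariant probability measure. It is thus enough to bound the dimension of the Borel set $\pi(\Sigma_0)$.

Let $\nu_n$ be the self-similar measure for $\{f_{n,a}\}_{a\in A_n}$ which gives weight $1/(MN_n^k)$ to each $a\in A_n^k$. Let $x$ be the image of a word in $\Sigma_0$ with limiting frequencies $\rho$. The interval of level $j$ containing $x_n$ has length $\exp(-j\chi_n(\rho)+o(j))$. By~\eqref{eq:N}, its $\nu_n$-mass is at least $\exp(-j(h_n(\rho)+\log M)+o(j))$. So $\nu=\nu_1\times\cdots\times\nu_d$ satisfies
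\[
\limsup_{r\to0}\frac{\log\nu(B(x,r))}{\log r}\leq\sum_{n=1}^d\frac{h_n(\rho)+\log M}{\chi_n(\rho)}\leq\sD(\T)+\varepsilon.
\]
As this holds at every point of $\pi(\Sigma_0)$, we get $\hd\pi(\Sigma_0)\leq\sD(\T)+\varepsilon$, see~\cite[Proposition~4.9]{Fa}. Hence $\dd F\leq\sD(\T)+\varepsilon$.

\medskip
\noindent\emph{The Hausdorff dimension.}
Form a sequence $(k_j)_{j\geq1}$ as follows. For $r=0,1,2,\ldots$ in turn, write down $\Lambda^r$ copies of $1$, then $\Lambda^r$ copies of $2$, and so on up to $M$. Choose the digits of a word independently, with the $j$-th digit uniformly distributed on $\I^{k_j}$. Each $\I^k$ is a product, so the law of the image under $\pi$ is a product measure $\mu_1\times\cdots\times\mu_d$ supported in $F$.

Fix $n$ and put $t_j\coloneqq\sum_{\ell=1}^j\chi_n^{k_\ell}$. The measure $\mu_n$ is carried by disjoint intervals of length $e^{-t_j}$, each of mass $\prod_{\ell=1}^j1/N_n^{k_\ell}$. The $\Lambda^r$ copies of $k$ divide step $k+rM$ of the schedule into equal parts, so
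\[
\sum_{\ell=1}^jh_n^{k_\ell}=\Phi_n(X_n(0)+t_j)-Y_n(0)\geq\Phi_n(t_j)-Y_n(0).
\]
Given a large $t$, choose $j$ with $t_j\leq t<t_{j+1}$. Then $j\leq t/C$ and $t-t_j$ is bounded. An interval $U$ of length $e^{-t}$ meets at most two of the intervals of level $j$. By~\eqref{eq:N},
\[
-\log\mu_n(U)\geq\Phi_n(t)-\frac{t\log(4M)}{C}-O(1),
\]
where the implied constant is independent of $t$ and $U$. Summing over $n$, we see that every axis-parallel cube of side $e^{-t}$ has mass at most a constant multiple of $\exp(-t(\sH(\T)-\varepsilon))$. The mass distribution principle gives $\hd F\geq\sH(\T)-\varepsilon$. \qed

\subsection{Proofs of Theorems~\ref{thm:upper}, \ref{thm:examples} and~\ref{thm:main}}

Both bounds in Proposition~\ref{prop:upper} are increasing in $\sD(\T)$. Applying them to the schedule from Theorem~\ref{thm:reduction}(1) and letting $\varepsilon\to0$ proves Theorem~\ref{thm:upper}. Theorem~\ref{thm:examples} follows from Propositions~\ref{prop:high} and~\ref{prop:three}, Lemma~\ref{lem:pattern} and Theorem~\ref{thm:reduction}(2).

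It remains to prove Theorem~\ref{thm:main}. The first inequality of Theorem~\ref{thm:upper} gives $\MDG'(d)\leq(d-2)/2$, and it also shows that $\dd F>0$ whenever $\hd F>0$. Theorem~\ref{thm:examples} with $q=d$ then gives $\MDG'(d)\geq(d-3)/2$.

Next, take $m=\lceil\sqrt d\,\rceil$ in the second inequality of Theorem~\ref{thm:upper}. Since $m^2\geq d$, every Bara\'nski sponge satisfies
\[
\hd F-\dd F\leq d-\frac dm-\Big(1-\frac d{m^2}\Big)\dd F\leq d-\frac{d}{\sqrt d+1}\leq d-\sqrt d+1.
\]
In the other direction, Theorem~\ref{thm:examples} with $q=\lceil\sqrt{2d}\,\rceil\leq d$ yields
\[
\MDG(d)\geq d-\frac{q+1}{2}-\frac dq\geq d-\frac{\sqrt{2d}+2}{2}-\frac{d}{\sqrt{2d}}=d-\sqrt{2d}-1.
\]

Finally, let $F\subset\mathbb{R}^d$ be any Bara\'nski sponge. Applying the two parts of Theorem~\ref{thm:reduction} in succession produces a strongly Bara\'nski sponge $F'\subset\mathbb{R}^d$ satisfying the coordinate ordering condition, with $\hd F'\geq\hd F-2\varepsilon$ and $\dd F'\leq\dd F+\varepsilon$. Since $\varepsilon>0$ is arbitrary, restricting to such sponges changes neither $\MDG(d)$ nor $\MDG'(d)$. \qed

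\end{document}
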